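\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\In}{\operatorname{In}}

\begin{document}

\begin{abstract}
We show that the universal regular polytope $\{\{4,4\}_{(m,0)},\{4,3\}\}$ can be realized as a locally finite face-to-face tiling of $\R^3$ by solid tori if and only if $m=4$ or $m=5$. This answers a question of Schulte. The two tilings are found on hypersurfaces in Euclidean and hyperbolic $4$-space. For $m\ge 6$, every $3$-manifold carrying such a tiling has infinite first Betti number.
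\end{abstract}

\title[Tilings of space by solid tori]{Locally toroidal regular polytopes\\ and tilings of space by solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In the 1970s Gr\"unbaum \cite{Gr1} and Coxeter and Shephard \cite{CS} discovered a decomposition of the $3$-sphere into twenty solid tori, each bounded by a $3\times 3$ array of squares, with six tori at every vertex. Its face poset is the member $\cP_3$ of the family of universal regular polytopes
\[
\cP_m=\{\{4,4\}_{(m,0)},\{4,3\}\},
\]
whose facets are $m\times m$ square tori and whose vertex-figures are cubes. For $m\ge4$ these polytopes are infinite. Schulte \cite[\S4]{Sch} asked which universal locally toroidal regular $4$-polytopes can be realized by tilings of $\R^3$ or $S^3$, and specifically whether every $\cP_m$ with $m\ge 4$ can be realized by a tiling of $\R^3$ with solid tori.

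The groups of these polytopes were determined by McMullen and Schulte \cite[Ch.~10, 11]{MS}, and their models on manifolds were studied by Brehm, K\"uhnel and Schulte \cite{BKS}. For finite polytopes the problem is one about link complements in $S^3$, and in that form it was treated with computer assistance by Goerner \cite{Go}. We know of no earlier answer for any of the infinite $\cP_m$. Here we decide all of them: a tiling of $\R^3$ exists for $m=4$ and $m=5$, and for no other $m$.

Starting from a Voronoi tiling of Euclidean or hyperbolic $4$-space, we build in \S\ref{sec:tori} a square complex which contains one torus for each $2$-cell. Each torus can be filled in two ways within the $4$-space. Theorem~\ref{thm:R3} says that for a suitable choice of fillings the resulting hypersurface is $\R^3$. The main work, carried out in \S\ref{sec:choice}, is to make this choice so that the hypersurface is standard at infinity. It relies on a convex lift of the tiling (\S\ref{sec:lift}), which in passing answers another question of \cite{Sch}, on convex realizations of hyperbolic honeycombs.

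Section~\ref{sec:polytopes} turns to the polytopes. The honeycombs $\{4,3,3,4\}$ and $\{5,3,3,5\}$ give $\cP_4$ and $\cP_5$, and a homological obstruction (\S\ref{sec:obstruction}) excludes $m\ge6$. This is our main result, Theorem~\ref{thm:main}. In \S\ref{sec:other} we apply the obstruction to three further classes of polytopes. The cases of Schulte's general question that we do not decide are listed in \S\ref{sec:open}.

\section{The four-dimensional construction}

Let $A$ be a locally finite subset of $\E^d$ or $\HH^d$ such that every point of the space lies within some fixed distance $R$ of $A$. Let $\cC$ be its Voronoi tiling, regarded as a polyhedral complex. Every regular honeycomb with compact cells arises in this way from the centers of its cells.

\subsection{The convex lift}\label{sec:lift}
We use the classical paraboloid lift and its analogue in Minkowski space (cf.\ \cite{EP}).

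\begin{lemma}\label{lemma:lift}
There is a convex, piecewise affine function $\varphi\colon\R^d\to\R$, with $\varphi(x)-|x|$ bounded below, which has the following properties.
\begin{enumerate}
\item Its maximal domains of linearity form a locally finite face-to-face tiling of $\R^d$ by convex polytopes, isomorphic to $\cC$.
\item For a $d$-cell $C$, let $a_C$ be the value at the origin of the corresponding affine function, and put $a_\infty=\inf_C a_C\ge-\infty$. Then $a_C>a_\infty$ for all $C$, and for each $a>a_\infty$ only finitely many $C$ have $a_C>a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Euclidean case take
\[
\varphi(x)=\max_{c\in A}\,(2x\cdot c-|c|^2)=|x|^2-\operatorname{dist}(x,A)^2 .
\]
The cell of $c$ has $a_C=-|c|^2$, and $a_\infty=-\infty$.

In the hyperbolic case give $\R^d\times\R$ the form $\langle(x,t),(x',t')\rangle=x\cdot x'-tt'$, and view $\HH^d$ as the unit hyperboloid in the open cone $L=\{t>|x|\}$. Put
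\[
\Pi=\{y : -\langle y,c\rangle\ge1\text{ for all }c\in A\}.
\]
Writing $c=(c',c_0)$, we see that $\Pi$ is the epigraph of
\[
\varphi(x)=\sup_{c\in A}\frac{1+x\cdot c'}{c_0}\le 1+|x| .
\]
For $y\in\HH^d$ we have $\min_c(-\langle y,c\rangle)=\cosh\operatorname{dist}(y,A)\le\cosh R$. Hence $-\langle y,y\rangle\ge\cosh^{-2}R$ on $\Pi\cap L$. So the non-empty set $\Pi\cap L$ is both open and closed in $\Pi$. It follows that $\Pi\subset L$, that is, $\varphi(x)>|x|$.

Radial projection is now a homeomorphism $\partial\Pi\to\HH^d$. It takes the face of $\Pi$ in the hyperplane $-\langle y,c\rangle=1$ to the Voronoi cell of $c$. Vertical projection is a homeomorphism $\partial\Pi\to\R^d$, and (1) follows. Finally $a_C=1/c_0$, which gives (2) with $a_\infty=0$.
\end{proof}

\begin{remark}
Suppose that $\cC$ is a regular hyperbolic honeycomb. The stabilizer of $c$ acts by Euclidean isometries on the hyperplane $-\langle y,c\rangle=1$, so the facets of $\Pi$ are Euclidean regular polytopes. Thus $\{5,3,4\}$ and $\{5,3,5\}$ are isomorphic to locally finite face-to-face tilings of all of $\R^3$ by affine images of the regular dodecahedron. Whether such tilings exist is also asked in \cite[\S4]{Sch}.
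\end{remark}

For the rest of this section $d=4$. We identify $\cC$ with the boundary complex of the epigraph $\Pi\subset\R^5$ of $\varphi$, and call the last coordinate $t$ the \emph{height}. After adding a small generic linear function to $\varphi$, we may assume that the vertices have distinct heights. This does not change the numbers $a_C$, and the sets $\Pi\cap\{t\le h\}$ are still polytopes.

\subsection{The tori and their fillings}\label{sec:tori}
Choose a point $\widehat\sigma$ in the relative interior of each cell $\sigma$, and let $\cC'$ be the resulting barycentric subdivision. A point of $\cC'$ has barycentric coordinates $x_0,\dots,x_4$, where $x_i$ is the weight of the vertex $\widehat\sigma$ with $\dim\sigma=i$.

\begin{defn}
The \emph{square complex} of $\cC$ is
\[
Z=\{x_2=0,\ \ x_0+x_1=x_3+x_4\}.
\]
\end{defn}

Its cells are the products $\sigma\times\tau^\vee$, where $\sigma\subset\tau$ are cells of $\cC$ with $\dim\sigma\le1$ and $\dim\tau\ge3$, and $\tau^\vee$ is the cell dual to $\tau$.

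Let $f$ be a $2$-cell and $f^\vee$ its dual polygon. The closed star of $\widehat f$ in $\cC'$ is the join
\[
D_f=\widehat f*\partial f*\partial f^\vee .
\]
These $4$-balls cover $\cC'$ and overlap only where $x_2=0$. The middle slice of a join is the product of its two factors, so $D_f$ meets $Z$ in the torus $T_f=\partial f\times\partial f^\vee$.

\begin{defn}
Let $K$ be a subcomplex of $\cC$ consisting of the whole $1$-skeleton and some of the $2$-cells. Let $\chi\colon\cC'\to[0,1]$ be the simplicial map with $\chi(\widehat\sigma)=1$ for $\sigma\in K$ and $\chi(\widehat\sigma)=0$ otherwise. Put
\[
N_K=\{\chi\ge\tfrac12\},\qquad M_K=\{\chi=\tfrac12\}.
\]
\end{defn}

Thus $N_K$ is a derived neighborhood of $K$, and its boundary $M_K$ is a $3$-manifold. On $D_f$ we have $\chi=x_0+x_1+x_2$ if $f\in K$, and $\chi=x_0+x_1$ otherwise. Therefore $M_K\cap\{x_2=0\}=Z$, and
\begin{equation}\label{eq:fill}
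M_K\cap D_f=
\begin{cases}
f\times\partial f^\vee&\text{if } f\in K,\\
\partial f\times f^\vee&\text{if } f\notin K.
\end{cases}
\end{equation}
So for every $K$ the manifold $M_K$ is obtained from $Z$ by attaching a solid torus to each $T_f$. The face poset of this locally finite tiling does not depend on $K$, but the topology of $M_K$ does.

\begin{lemma}\label{lemma:choice}
One can choose $K$ and numbers $h_0<h_1<\cdots$ tending to infinity so that:
\begin{enumerate}
\item no vertex lies on a level $\{t=h_n\}$, and no cell meets two of these levels;
\item each $K\cap\{t=h_n\}$ is a tree;
\item each $K\cap\{t\le h_n\}$ is collapsible.
\end{enumerate}
\end{lemma}

The proof occupies \S\ref{sec:choice}. We first draw the consequence.

\begin{thm}\label{thm:R3}
For $K$ as in Lemma~\ref{lemma:choice}, the manifold $M_K$ is homeomorphic to $\R^3$.
\end{thm}

\begin{proof}
Whenever a cell $\sigma$ meets a level, place $\widehat\sigma$ on that level. This is possible by (1), and it does not affect the homeomorphism type of $M_K$. In a chain of cells, those which miss a given level form an initial segment, and so lie on one side of it. Hence
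\[
Y_n=\partial\Pi\cap\{t\le h_n\}\quad\text{and}\quad \partial Y_n=\partial\Pi\cap\{t=h_n\}
\]
are subcomplexes of $\cC'$. They are a PL $4$-ball and its boundary.

The sets $N_K\cap Y_n$ and $N_K\cap\partial Y_n$ are derived neighborhoods of $K\cap Y_n$ in $Y_n$ and of $K\cap\partial Y_n$ in $\partial Y_n$. A regular neighborhood of a collapsible polyhedron in a PL manifold is a ball \cite[Cor.~3.27]{RS}. By (3) and (2), the two sets are therefore a $4$-ball and a $3$-ball in its boundary. The closure of the rest of that boundary is $M_K\cap Y_n$. It is a $3$-ball, being the closed complement of a PL ball in a PL sphere \cite[Cor.~3.13]{RS}.

Thus $M_K$ is the increasing union of the open $3$-cells $M_K\cap\{t<h_n\}$. By Brown's theorem \cite{Br}, such a union is homeomorphic to $\R^3$.
\end{proof}

\subsection{The proof of Lemma~\ref{lemma:choice}}\label{sec:choice}
We select the $2$-cells of $K$ by means of ascending and descending links, as in PL Morse theory \cite{BB}. A single sweep by height would give (3), but no control over the sections in (2). Instead we choose the trees in (2) first. Between two consecutive levels we then collapse from both sides onto a sphere, the horizon of $\Pi$ as seen from a point below it.

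Let $p=(0,a)$, where $a_\infty<a<\varphi(0)$ and $a$ differs from all $a_C$. Define subcomplexes
\[
U=\bigcup_{a_C>a}C,\qquad U'=\bigcup_{a_C<a}C,\qquad S=U\cap U'.
\]
The finite complex $U$ consists of the facets visible from $p$, and we call $S$ the \emph{horizon}. Take $h$ so large that $p$ and $U$ lie below height $h$, and form the convex hull of $p$ and $\Pi\cap\{t\le h\}$. By the beneath-beyond theorem \cite[\S5.2]{Gr2}, its proper faces through $p$ are the pyramids over the cells of $S$. So $S$ is isomorphic to the boundary complex of a $4$-polytope, the vertex-figure at $p$.

An edge is \emph{inner} if it does not lie in $U'$, and \emph{outer} if it does not lie in $U$. All other edges lie in $S$. For a vertex $v$, let $G_v$ be the graph of the vertex-figure of $\Pi$ at $v$. Its nodes are the edges at $v$, and its arcs are the $2$-cells at $v$. Each node is \emph{ascending} or \emph{descending}, according to the height of its other endpoint. The vertices of a polytope that lie in an open half-space span a connected graph. Hence the ascending nodes span a connected subgraph of $G_v$, which is non-empty because $t$ is unbounded on $\Pi$. The descending nodes also span a connected subgraph, which is non-empty unless $v$ is the lowest vertex. At the horizon we need a relative version of this.

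\begin{lemma}\label{lemma:horizon}
Let $v$ be a vertex of $S$ with $t(v)>a$. There is a real function $s$ on the nodes of $G_v$, positive on the ascending nodes and negative on the descending ones, such that every inner node has a neighbor with larger $s$ and every outer node has a neighbor with smaller $s$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the tangent cone of $\Pi$ at $v$, and put $q=p-v$. Some facet inequality of $\Lambda$ is violated by $q$, and another holds strictly at $q$. So the line $\R q$ meets $\Lambda$ only at the origin. Hence there is a linear function $\omega$, positive on $\Lambda\setminus\{0\}$, with $\omega(q)=0$. Represent each edge at $v$ by its direction vector $e$ with $\omega(e)=1$, and put $s(e)=t(e)$.

If $e$ is inner, all facets containing $e$ are visible, so $-q$ satisfies their inequalities. These inequalities define the cone generated by $\pm e$ and the neighbors $e_i$ of $e$ in $G_v$. Thus $-q=\lambda e+\sum c_ie_i$ with $c_i\ge0$. Applying $t-s(e)\omega$ gives
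\[
\sum c_i\bigl(s(e_i)-s(e)\bigr)=-t(q)>0,
\]
so $s(e_i)>s(e)$ for some $i$. If $e$ is outer, the same argument applies with $q$ in place of $-q$, and the sum is negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:choice}]
\emph{The levels.} We choose the $h_n$ inductively, avoiding the heights of vertices. Start with $h_0>\varphi(0)$. Only finitely many facets meet $\{t\le h_{n-1}\}$. By Lemma~\ref{lemma:lift}(2), all of them are visible from some point $p_n$ as above. Let $U_n$, $U_n'$, $S_n$ be the associated complexes, and take $h_n>h_{n-1}+1$ above all of $U_n$. Then
\begin{equation}\label{eq:between}
t>h_{n-1}\ \text{ on }U_n',\qquad t<h_n\ \text{ on }U_n .
\end{equation}
Every cell lies in $U_n$ or in $U'_n$, and (1) follows.

Let the \emph{block} $B_0$ consist of the cells below height $h_0$. For $n\ge1$ let the block $B_n$ consist of the cells between heights $h_{n-1}$ and $h_n$, so that $S_n\subset B_n$. A cell which is in no block crosses exactly one level.

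\smallskip
\emph{The $2$-cells.} We draw arrows along some arcs of several graphs whose nodes are edges of $\cC$ and whose arcs are $2$-cells. In each graph at most one arrow leaves any node, and there is no directed cycle. To \emph{direct} a connected graph will mean to choose a spanning tree and a root node, and to orient the tree toward the root.

\begin{enumerate}
\item[(a)] The section $\Pi\cap\{t=h_n\}$ is a $4$-polytope. Its graph has as nodes the edges, and as arcs the $2$-cells, which cross this level. Direct this graph.
\item[(b)] Let $v$ be a vertex of $B_n$, $n\ge1$, not on $S_n$. If $v\in U_n$, direct the ascending subgraph of $G_v$. If $v\in U_n'$, direct the descending subgraph.
\item[(c)] Let $v$ be a vertex of $S_n$. Lemma~\ref{lemma:horizon} applies, since $t(v)>\varphi(0)$. In $G_v$, draw an arrow from each ascending inner node to a neighbor with larger $s$, and from each descending outer node to a neighbor with smaller $s$.
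\item[(d)] Identify $S_n$ with the boundary of a $4$-polytope, and choose a generic linear function on that polytope. At each vertex but the lowest, direct the descending subgraph of its vertex-figure in this polytope.
\item[(e)] At each vertex $v$ of $B_0$ but the lowest, direct the descending subgraph of $G_v$.
\end{enumerate}
Let $K$ consist of the $1$-skeleton and all $2$-cells that carry an arrow.

Consider an arrow of type (b) or (c) at $v$, with tail $e$ and $2$-cell $f$. Suppose that $e$ is inner. Then $f$ lies in $U_n$ and not in $U_n'$. Both edges of $f$ at $v$ ascend, so $v$ is the lowest vertex of $f$. By \eqref{eq:between}, $f\in B_n$. Likewise, if $e$ is outer, then $f$ lies in $U'_n$ and not in $U_n$, its highest vertex is $v$, and $f\in B_n$. The $2$-cells of types (d) and (e) lie in $S_n$ and in $B_0$, and each is used only at its top vertex. So no $2$-cell carries two arrows, and the only $2$-cells of $K$ crossing a level are those of type (a). This proves (2).

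\smallskip
\emph{The collapse.} In $K\cap\{t\le h_n\}$, each truncated $2$-cell has a free edge on the top level. After these cells are collapsed, each truncated edge has a free endpoint, and we collapse these edges too. What remains is the complex of all cells of $K$ below height $h_n$.

We remove each of its $2$-cells together with the edge at the tail of its arrow. Within one graph, an arrow is treated after all arrows that point to its tail. Since each arc contains exactly two nodes of its graph, the tail is then a free edge, provided that it lies in no surviving $2$-cell from another graph. The following order ensures this.

First treat the arrows of type (a). An edge crossing a level lies only in $2$-cells which cross that level.

Next, in each block $B_j$ with $1\le j\le n$, treat the arrows with inner tail, by increasing height of $v$. An inner edge with lower endpoint $v$ lies in no cell of $U_j'$. So any remaining $2$-cell containing it carries an arrow with inner tail, drawn at the lowest vertex of that cell. This vertex is either $v$ or has been treated already. In the same way treat the arrows with outer tail, by decreasing height of $v$.

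Finally, the remaining $2$-cells lie in the disjoint complexes $S_j$ and $B_0$. Treat them vertex by vertex from the top down, for the linear functions used in (d) and (e).

The edges that survive are exactly the roots. In $B_j$ with $j\geq1$, each vertex off $S_j$ has one root edge. It leads upward within $U_j\cap B_j$ or downward within $U_j'\cap B_j$, so by following root edges we reach $S_j$. There the roots of type (d) lead to a single vertex. The root edges in $B_j$ thus form a connected spanning graph with one edge for each vertex but one, that is, a spanning tree. The same holds in $B_0$. The roots of type (a) join consecutive blocks by one edge each. We have reached a tree, and (3) follows.
\end{proof}

\section{Universal polytopes with toroidal facets}\label{sec:polytopes}

\subsection{The polytopes and their models}
We refer to \cite{MS} for abstract regular polytopes. Let $G$ be a group generated by involutions $s_i$, and let $Q$ be a complex with a subcomplex $Q_i$, called a \emph{mirror}, for each $i$. Following \cite{Da}, we write $\cU(G,Q)$ for the quotient of $G\times Q$ in which $(g,x)\sim(g',x)$ whenever $g^{-1}g'\in\langle s_i : x\in Q_i\rangle$.

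Let $\cP$ be a regular $4$-polytope with toroidal facets and spherical vertex-figures, and let $\Gamma=\langle\rho_0,\dots,\rho_3\rangle$ be its group. The order complex of its proper faces is
\[
X(\cP)=\cU(\Gamma,\Delta),
\]
where $\Delta$ is a tetrahedron whose $j$-th mirror is the triangle opposite the vertex of rank $j$ \cite[\S2C]{MS}. Let $Z(\cP)$ be the subcomplex spanned by the faces of rank at most $2$. The link of a facet $F$ is a torus $T_F\subset Z(\cP)$, and $X(\cP)$ is obtained from $Z(\cP)$ by coning off these tori.

\begin{defn}
A \emph{model} of $\cP$ is a space obtained from $Z(\cP)$ by attaching a solid torus to each $T_F$ along a homeomorphism of its boundary.
\end{defn}

A locally finite face-to-face tiling of $\R^3$ by solid tori with face poset $\cP$ is the same thing as a homeomorphism of $\R^3$ with a model of $\cP$.

The group $\Gamma_m$ of $\cP_m$ is generated by involutions $\rho_0,\dots,\rho_3$. Its defining relations say that $\rho_i$ and $\rho_j$ commute for $|i-j|>1$, and that
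\begin{equation}\label{eq:relations}
(\rho_0\rho_1)^4=(\rho_1\rho_2)^4=(\rho_2\rho_3)^3=(\rho_0\rho_1\rho_2\rho_1)^m=1 .
\end{equation}

\subsection{A slice of a Coxeter complex}
Let $W_m=\langle r_0,\dots,r_4\rangle$ be the Coxeter group with linear diagram $[m,3,3,m]$, and let $\tau$ be the diagram symmetry $r_i\leftrightarrow r_{4-i}$. We use the description of $\Gamma_m$ by twisting, due to McMullen and Schulte \cite[\S10B]{MS}:
\[
\Gamma_m\cong W_m\rtimes\langle\tau\rangle,\qquad(\rho_0,\rho_1,\rho_2,\rho_3)=(r_0,\tau,r_3,r_2).
\]
Indeed, put $r_4=\tau r_0\tau$ and $r_1=\tau r_3\tau$. Then \eqref{eq:relations} reads
\[
(r_0r_4)^2=(r_1r_3)^2=(r_3r_2)^3=(r_0r_1)^m=1,
\]
and the other relations say that $r_0$ commutes with $r_2$ and $r_3$, and $\tau$ with $r_2$. These relations and their conjugates by $\tau$ present the semidirect product.

Let $\Sigma_m$ be the Coxeter complex of $W_m$. Its chambers are $4$-simplices with barycentric coordinates $x_0,\dots,x_4$, and $r_i$ fixes the face $x_i=0$ of the base chamber. The symmetry $\tau$ acts on $\Sigma_m$, and on the base chamber it exchanges $x_i$ with $x_{4-i}$.

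\begin{lemma}\label{lemma:slice}
The complex $X(\cP_m)$ can be identified with the slice
\[
X_m=\{x_0+x_1=x_3+x_4\}\subset\Sigma_m .
\]
The facets of $\cP_m$ correspond to the vertices of $\Sigma_m$ with $x_2=1$, and $Z(\cP_m)$ corresponds to $X_m\cap\{x_2=0\}$.
\end{lemma}

\begin{proof}
The slice is $\Gamma_m$-invariant. It meets the base chamber in a square pyramid $Q$ with base $x_2=0$. One pair of opposite sides of $Q$ is $x_0=0$, $x_1=0$, and the other is $x_3=0$, $x_4=0$. On $Q$ the symmetry $\tau$ is the reflection in the plane $x_0=x_4$. So every $\Gamma_m$-orbit in $X_m$ meets the tetrahedron $\Delta=Q\cap\{x_0\le x_4\}$ exactly once. The faces of $\Delta$ are
\[
x_0=0,\qquad x_0=x_4,\qquad x_3=0,\qquad x_2=0,
\]
and they are fixed by $\rho_0,\rho_1,\rho_2,\rho_3$, respectively.

The stabilizer of $x\in\Delta$ is generated by the $r_i$ with $x_i=0$, together with $\tau$ if $x_0=x_4$. If $x_0<x_4$, then $x_1$ and $x_4$ are positive. If $x_0=x_4$, then $x_1=x_3$, so $r_4$ and $r_1$ occur only along with their $\tau$-conjugates. In both cases the stabilizer is generated by the $\rho_j$ whose faces contain $x$. Hence $X_m=\cU(\Gamma_m,\Delta)$. The vertex of rank $3$ is the one opposite the face $x_2=0$, which is the apex of $Q$.
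\end{proof}

\subsection{The obstruction}\label{sec:obstruction}
All homology is taken with integer coefficients.

\begin{lemma}\label{lemma:betti}
If $\cP$ is infinite and $H_2(X(\cP))=0$, then every model of $\cP$ has infinite first Betti number.
\end{lemma}

\begin{proof}
Write $X=X(\cP)$ and $Z=Z(\cP)$. By excision, $H_2(X,Z)=\bigoplus_FH_1(T_F)$. Since $H_2(X)=0$, this sum injects into $H_1(Z)$. For a model $M$, the group $H_2(M,Z)$ is generated by the meridian discs of the solid tori. So the kernel of $H_1(Z)\to H_1(M)$ is generated by the meridians $\mu_F\in H_1(T_F)$. It follows that $H_1(M)$ contains $\bigoplus_F H_1(T_F)/\Z\mu_F\cong\bigoplus_F\Z$.
\end{proof}

To check the hypothesis we use Davis's formula \cite[Thm.~8.1.2]{Da}. For a Coxeter group $W$ with generators $s_i$ and a CW complex $Q$ with mirrors $Q_i$, it states that
\begin{equation}\label{eq:davis}
H_*(\cU(W,Q))\cong\bigoplus_{w\in W}H_*\Bigl(Q,\bigcup_{i\in\In(w)}Q_i\Bigr).
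\end{equation}
Here $\In(w)=\{i:\ell(ws_i)<\ell(w)\}$, where $\ell$ is word length. The $s_i$ with $i\in\In(w)$ always generate a finite group \cite[\S4.7]{Da}.

\begin{lemma}\label{lemma:acyclic}
Let $Q$ be a convex polytope whose mirrors are facets. Suppose that whenever some of the $s_i$ generate a finite subgroup of $W$, their mirrors have a common point. Then $\cU(W,Q)$ has the homology of a point.
\end{lemma}

\begin{proof}
For $w\ne1$ the union of mirrors in \eqref{eq:davis} is non-empty and star-shaped. So only $w=1$ contributes.
\end{proof}

\subsection{The tilings}

\begin{thm}\label{thm:main}
The polytope $\cP_m$ is the face poset of a locally finite face-to-face tiling of $\R^3$ by solid tori if and only if $m=4$ or $m=5$. For $m\ge6$, every model of $\cP_m$ has infinite first Betti number.
\end{thm}

\begin{proof}
The group $W_m$ is finite exactly when $m\le3$. In that case all models are compact.

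Let $m=4$ or $5$. Then $\Sigma_m$ is the barycentric subdivision of the regular honeycomb $\cC=\{m,3,3,m\}$. This is the tiling of $\E^4$ by cubes for $m=4$, and a tiling of $\HH^4$ by compact $120$-cells for $m=5$. The coordinates $x_i$ on $\Sigma_m$ are those of \S\ref{sec:tori}. By Lemma~\ref{lemma:slice}, $Z(\cP_m)$ is the square complex of $\cC$, and the tori $T_F$ are the tori $T_f$. By \eqref{eq:fill}, every $M_K$ is a model of $\cP_m$. By Theorem~\ref{thm:R3}, one of these models is $\R^3$.

Let $m\ge6$. We have $X_m=\cU(W_m,Q)$, where $Q$ is the square pyramid from Lemma~\ref{lemma:slice}, with mirrors $Q_i=\{x_i=0\}$. Suppose that the $r_i$ with $i\in I$ generate a finite group. If $2\notin I$, their mirrors all contain the apex. If $2\in I$, then $I$ contains neither $\{0,1\}$ nor $\{3,4\}$, because the triangle group $[m,3]$ is infinite. The mirrors are then the base and at most two adjacent sides, and again they have a common vertex. Lemmas~\ref{lemma:acyclic} and~\ref{lemma:betti} finish the proof.
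\end{proof}

\begin{remark}
Deleting the core circles of the tiles from a model of $\cP_m$ leaves a hyperbolic manifold tiled by regular ideal octahedra. It is the universal regular tessellation of type $\{3,4,4\}$ and cusp modulus $m$ in the sense of \cite{Go}. For $m\ge4$ it has infinite volume, and so it lies outside the classification of link complements given there. Theorem~\ref{thm:main} shows that for $m=4$ and $5$ it is the complement of an infinite, locally finite link in $\R^3$.
\end{remark}

\subsection{Other facets}\label{sec:other}

\begin{prop}\label{prop:other}
Every model of each of the following universal polytopes has infinite first Betti number. In particular, none of them is realized by a tiling of $\R^3$.
\begin{enumerate}
\item $\{\{4,4\}_{(m,m)},\{4,3\}\}$ for $m\ge4$;
\item $\{\{6,3\}_{(m,0)},\{3,r\}\}$ for $m\ge4$ and $r=4,5$;
\item $\{\{6,3\}_{(m,m)},\{3,r\}\}$ for $m\ge2$ and $r=4,5$.
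\end{enumerate}
\end{prop}

\begin{proof}
These polytopes exist and are infinite \cite[Ch.~10, 11]{MS}. By Lemma~\ref{lemma:betti} it suffices to show that $H_2(X(\cP))=0$.

In case (1), the last relation in \eqref{eq:relations} is replaced by $(\rho_0\rho_1\rho_2)^{2m}=1$. Let $W$ be the Coxeter group with generators $s_i$, $i\in\Z/6$, whose diagram is a hexagon with all edges labeled $m$. Let $H$ be the symmetry group of this hexagon. Comparing presentations gives $\Gamma=W\rtimes H$, where $\rho_1=s_0$ and $\rho_0,\rho_2,\rho_3\in H$ act by
\[
i\mapsto i+3,\qquad i\mapsto 2-i,\qquad i\mapsto-i .
\]
Hence $X(\cP)=\cU(W,Q)$, where $Q=H\Delta$ is the union of the twelve tetrahedra around the rank $1$ vertex of $\Delta$. This is a triangular bipyramid with one facet for each $s_i$. Its two apices lie on the mirrors $\{i,i+2,i+4\}$, and its other three vertices on the mirrors $\{i,i+1,i+3,i+4\}$. Since $[m,m]$ is infinite, a set of the $s_i$ which generates a finite group contains no three consecutive ones. Every such set is contained in one of the five sets just listed, and Lemma~\ref{lemma:acyclic} applies.

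In cases (2) and (3), each defining relation of $\Gamma$ involves at most three of the $\rho_j$. So $\Gamma$ is the direct limit of the stabilizers of the faces of $\Delta$, and $X(\cP)$ is simply connected \cite[Ch.~II.12]{BH}. The dual polytope decomposes $X(\cP)$ into cubes if $r=4$, and into dodecahedra if $r=5$. Give these the metric of a Euclidean unit cube or of a regular right-angled hyperbolic dodecahedron. The vertex links are then the triangulated tori $\{3,6\}_{(m,0)}$ or $\{3,6\}_{(m,m)}$, with all edges of length $\pi/2$. Their shortest non-contractible edge paths have $m$ and $2m$ edges respectively, hence at least four. So the links are flag complexes. By Gromov's link condition \cite[Ch.~II.5]{BH}, the space $X(\cP)$ is CAT(0), and therefore contractible.
\end{proof}

\section{Outlook}

\subsection{The remaining polytopes}\label{sec:open}
Among the infinite universal regular $4$-polytopes with toroidal facets and spherical vertex-figures, we have not treated those of type $\{6,3,3\}$, nor the three polytopes
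\[
\{\{4,4\}_{(3,3)},\{4,3\}\},\quad\{\{6,3\}_{(3,0)},\{3,4\}\},\quad\{\{6,3\}_{(3,0)},\{3,5\}\}.
\]
For the first of these, the group $W$ in the proof of Proposition~\ref{prop:other} is the affine group $\widetilde A_5$. Formula \eqref{eq:davis} then gives $H_2(X(\cP))\neq0$, so Lemma~\ref{lemma:betti} does not apply. The natural ambient space has dimension five, and a construction like ours would have to work in codimension two.

\subsection{The shape of the tiles}
The adjacency graph of the tiles has growth of degree four for $\cP_4$, and exponential growth for $\cP_5$. So neither tiling of $\R^3$ can have tiles of bounded diameter and of volume bounded below. It is natural to ask how slowly the diameters of the tiles can grow with their distance from the origin, if all tiles have volume at least one.

\end{document}
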